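# The linear isoperimetric inequality for sets definable with exponentiation

Claude

*Autonomous unpublished manuscript*

**Abstract.** A subanalytic set can be contracted near each of its points by a Lipschitz homotopy, and in a compact subanalytic set every boundary has a filling of proportional mass. The known proofs depend on polynomial growth and break down once the exponential function is admitted. We prove both statements for closed sets definable in $\mathbb R_{\mathrm{an},\exp}$, and more generally in the exponential expansion of any polynomially bounded o-minimal structure that defines the restricted exponential. The contraction can be chosen so that finitely many prescribed functions never exceed their initial values.

## 1. Introduction

The linear isoperimetric inequality in a compact set $X\subset\mathbb R^n$ asserts that a cycle $T$ which bounds in $X$ bounds a chain $S$ in $X$ with
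$$\mathbf M(S)\le C\,\mathbf M(T).$$
Federer and Fleming [8] obtained such inequalities by deforming $T$ onto a grid and returning to $X$ by a Lipschitz retraction. A cusp admits no such retraction. De Pauw and Hardt [2] nevertheless proved the inequality for compact subanalytic sets, using Valette's local Lipschitz contractions [14, 15].

Valette's construction extends to polynomially bounded o-minimal structures (see [10]). It compares the thickness of a set with a product of fixed powers of distances. Thicknesses such as $e^{-1/x}$ and $x^y$ admit no such comparison. To our knowledge, both the contraction theorem and the inequality have remained open for the real exponential field. We prove them here.

Fix a polynomially bounded o-minimal expansion $\widetilde{\mathbb R}$ of the real field that defines $\exp|_{[0,1]}$. *Definable* means definable with real parameters in $(\widetilde{\mathbb R},\exp)$. This structure is o-minimal [5, 6]. The main example is $\mathbb R_{\mathrm{an},\exp}$, whose definable sets include those of $\mathbb R_{\exp}$. Write $B_r$ for the open ball of radius $r$ about the origin.

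**Theorem 1.** *Let $f_1,\dots,f_m:\mathbb R^n\to[0,\infty)$ be continuous definable functions vanishing at $0$. There are $r>0$ and a definable Lipschitz map $h:B_r\times[0,1]\to B_r$ such that*
$$h(p,0)=0,\qquad h(p,1)=p,\qquad |h(p,s)|\le|p|,\qquad f_i(h(p,s))\le f_i(p).$$

Taking $f_i=\operatorname{dist}(\cdot,X_i)$ contracts simultaneously any finite family of closed definable sets $X_i$ through $0$. The main application is the following.

**Theorem 2** (Linear isoperimetric inequality). *Let $X\subset\mathbb R^n$ be compact and definable. There is a constant $C$ such that, for every integral current $S$ supported in $X$, some integral current $S'$ supported in $X$ satisfies*
$$\partial S'=\partial S,\qquad \mathbf M(S')\le C\,\mathbf M(\partial S).$$
*The same holds for normal currents. The homology of the integral currents supported in $X$ is the singular homology of $X$, and every class contains a cycle of least mass.*

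The proof of Theorem 1 starts with finitely many points. If one point has moved toward the origin without increasing a sufficiently long list of functions, then a second point can follow it without increasing a prescribed list of functions of both. The prescribed list may include the distance between the points. We convert this statement into Lipschitz retractions onto the sets of permitted positions, and use the retractions to correct an arbitrary Lipschitz homotopy.

**Historical comments.** Examples of Parusiński's type show that bi-Lipschitz triviality of definable families fails when $\exp$ is definable. One appears in §3, and [16] gives the positive theory in the polynomially bounded case. Decomposition into Lipschitz cells, which goes back to Kurdyka and Parusiński, survives in every o-minimal structure. We use Pawłucki's version [13].

The construction in Lemma 2 is that of van den Dries, Macintyre and Marker [5]; see also [11]. The sum of iterated logarithms excluded there is familiar from the theory of transseries [1]. Shrinking a constraint set by the constraints at nearby points is a standard device in Lipschitz selection [9]. The agreement of current homology with singular homology for locally Lipschitz contractible spaces is due to Mitsuishi [12].

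## 2. Gauges on points

**Definable sets.** We use freely the elementary theory of o-minimal structures [4]. Lipschitz maps are extended coordinatewise by McShane's formula, which preserves definability.

An *open Lipschitz cell* in $\mathbb R$ is a bounded open interval. In $\mathbb R^n$ it is a set
$$\{(x,t):x\in B,\ \alpha(x)<t<\beta(x)\},$$
where $B$ is an open Lipschitz cell and $\alpha<\beta$ are definable and Lipschitz. Such a cell is *quasiconvex*: any two of its points are joined in it by a path of length at most a constant times their distance. A *sheet* of dimension $d$ is, after a permutation of coordinates, the graph of a definable Lipschitz map $\mathbb R^d\to\mathbb R^{n-d}$. Pawłucki [13] proved:

**(L)** In any orthonormal coordinates, a bounded open definable set is the union of a nowhere dense definable set and finitely many sets, each of which is an open Lipschitz cell after a permutation of coordinates.

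Consequently a bounded definable set of dimension $d$ lies in finitely many sheets of dimension at most $d$. To see this, cut it, up to a set of lower dimension, into $C^1$ graphs with bounded derivative over open subsets of coordinate $d$-planes. Apply (L) to the bases, extend, and induct on $d$.

Fix a $(2^{\aleph_0})^+$-saturated elementary extension $\mathbb U$ of $(\widetilde{\mathbb R},\exp)$. Definable sets and functions keep their names in $\mathbb U$. Let $\mathcal O$ be the ring of *finite* elements, those bounded by a real number, and let $v$ be its valuation. A tuple is *generic* if it lies in no nowhere dense definable set.

Definable closures are written $\mathbb R\langle x\rangle$ and $K\langle y\rangle$. They are elementary substructures of $\mathbb U$. A *$K$-interval* is an open interval of $\mathbb U$ with endpoints in $K\cup\{\pm\infty\}$. A $K$-definable property of an element $y\notin K$ holds throughout some $K$-interval containing $y$.

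Let $\Lambda$ be the field of exponents of $\widetilde{\mathbb R}$, and let $[S]$ denote the closure of $S\subset\mathbb U$ under $\widetilde{\mathbb R}$-definable functions. We need two published facts.

**(E1)** If $E=[E]$ is closed under $\exp$ and $\log$, then $E$ is definably closed ([5, §4] for $\mathbb R_{\mathrm{an},\exp}$, and [6, Theorem B] in general).

**(E2)** If $E=[E]$, then $v(E^\times)$ is a $\Lambda$-vector space. It has codimension at most $m$ in the value group of $[E\cup\{y_1,\dots,y_m\}]$ ([5, §3], [3]).

**Gauges.** A *null function* is a definable function $g:\mathbb R^n\to[0,\infty)$ that vanishes at $0$ and is continuous at $0$. It need not be continuous elsewhere. A *gauge* is a finite set $G$ of null functions containing the Euclidean norm. Put
$$\Gamma^\circ_G(p)=\{y:g(y)\le g(p)\text{ for all }g\in G\},\qquad \Gamma_G(p)=\overline{\Gamma^\circ_G(p)}.$$
Both sets contain $0$ and $p$, and the second is compact.

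**Proposition 1.** (a) *Let $G$ be a gauge on $\mathbb R^n\times\mathbb R^m$ and let $M>0$. There are a gauge $H$ on $\mathbb R^n$ and $r>0$ with the following property. If $|x|<r$, $|y|\le M|x|$ and $x'\in\Gamma_H^\circ(x)$, then $(x',y')\in\Gamma^\circ_G(x,y)$ for some $y'$.*

(b) *Let $G$ be a gauge on $\mathbb R^n$. There are a gauge $H\supset G$ and $r>0$ such that*
$$\operatorname{dist}(y,\Gamma_G(q))\le|p-q|\qquad\text{for all }p\in B_r,\ q\in\mathbb R^n,\ y\in\Gamma_H(p).$$

The proof follows two lemmas.

**Families of bounded sets.** The first lemma says that the motion of a bounded definable set is controlled by the motion of finitely many bounded quantities.

**Lemma 1.** *Let $(A_u)_{u\in\mathbb R^m}$ be a definable family of nonempty subsets of a closed square $Q\subset\mathbb R^2$. Let $x\in\mathbb U^m$ and $K=\mathbb R\langle x\rangle$. There are a tuple $z$ in $K\cap\mathcal O$ and a real number $M$ such that every elementary embedding $\sigma:K\to\mathbb U$ over $\mathbb R$ satisfies*
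$$\operatorname{dist}(\xi,A_{\sigma x})\le M|\sigma z-z|\qquad\text{for all }\xi\in A_x.$$

*Proof.* If $K=\mathbb R$ there is nothing to prove. Otherwise $K$ is generated by a generic tuple of finite elements. After reparametrizing the family we may assume that $x$ is such a tuple.

Put $D(u,\xi)=\operatorname{dist}(\xi,A_u)$. Let $\Omega$ be a dense open definable subset of $\mathbb R^m\times\operatorname{int}Q$ on which $D$ is $C^1$. Let $W_u$ consist of the coordinate vectors together with all $\nabla_uD(u,\xi)$ for $(u,\xi)\in\Omega$.

Suppose that $\xi(u)$ is definable with $(u,\xi(u))\in\Omega$, and put $\zeta(u)=D(u,\xi(u))$. Since $|\nabla_\xi D|\le1$, the chain rule gives, wherever $\xi$ is differentiable,
$$|\nabla_uD(u,\xi(u))\cdot e|\le|d\xi(e)|+|d\zeta(e)|\qquad\text{for every vector }e.\tag{$*$}$$

We claim that $W_x$ is bounded in $\mathbb U$. Otherwise there are an index $i$ and a real open box on which $\sup_\xi|\partial_iD(u,\xi)|=\infty$. Definable choice gives $\xi_t(u)$ with $|\partial_iD(u,\xi_t(u))|>t$ for each real $t$. The function $\zeta_t$ and the coordinates of $\xi_t$ are uniformly bounded. On each line they have a uniformly bounded number of intervals of monotonicity. Thus the integral of $|\partial_i\xi_t|+|\partial_i\zeta_t|$ over the box is bounded independently of $t$, contradicting $(*)$.

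Working in $K$, choose $m$ elements of $W_x$ whose determinant has at least half the supremum of the possible absolute values. By Cramer's rule, every element of $W_x$ is a combination of these with coefficients in $[-2,2]$. Those that are not coordinate vectors come from definable functions $\xi_j(u)$.

Let $Z(u)$ list $u$, the $\xi_j(u)$, and the corresponding $\zeta_j(u)$. By $(*)$,
$$|w\cdot e|\le M_1|dZ_x(e)|\qquad(w\in W_x)$$
with $M_1$ real. Let $z$ consist of $m$ components of $Z$ whose Jacobian minor at $x$ is largest in absolute value. This minor is nonzero, and Cramer's rule gives $|dZ_x(e)|\le M_2|dz_x(e)|$ with $M_2$ real.

A definable local diffeomorphism is piecewise injective, and $x$ is generic. We may therefore use $z$ as coordinates on an open definable set containing $x$. In these coordinates $|\nabla_zD|\le M_1M_2$ on the part of $\Omega$ over some open definable set $V\ni z(x)$.

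The set of real $z$ at which $z\mapsto D(z,\cdot)$ is discontinuous in the uniform norm is definable. By equicontinuity it lies in the union, over rational $\xi$, of the discontinuity sets of $D(\cdot,\xi)$. It is therefore meagre, hence nowhere dense. By (L) we may shrink $V$ to a quasiconvex open set containing $z(x)$, with $D$ continuous on $V\times Q$.

For a dense set of real $\xi$, the continuous definable function $D(\cdot,\xi)$ has gradient at most $M_1M_2$ off a nowhere dense subset of $V$. It is thus Lipschitz on $V$, with a constant independent of $\xi$. By continuity this holds for all $\xi$. The resulting inequality transfers to $\mathbb U$, and $z(x)$ and $\sigma z(x)$ both lie in $V$. ∎

**Iterated logarithms.** Write $\log_k$ for the $k$th iterate of $\log$. Let $K\supset\mathbb R$ be definably closed. An element $a>\mathbb R$ is *tame* over $K$ if $\log_k a\in K+\mathcal O$ for some $k$, and *wild* otherwise.

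**Lemma 2.** *Let $a$ be wild over $K$.*

(a) *If $F$ is $K$-definable, decreasing on a $K$-interval containing $a$, and $F(a)>\mathbb R$, then $F(a)$ is tame over $K$.*

(b) *If $w$ is $K$-definable and $w(a)$ is finite, then $|w'(a)|\le|(1/\log_k)'(a)|$ for some $k$.*

*Proof.* Put $\ell_k=\log_ka$. No $v(\ell_k)$ lies in $v(K^\times)$, since otherwise $\ell_{k+1}\in K+\mathcal O$. In fact the $v(\ell_k)$ are $\Lambda$-independent over $v(K^\times)$. Indeed, the logarithm of a relation whose first nonzero exponent belongs to $\ell_j$ would give $v(\ell_{j+1})\in v(K^\times)$.

Consider sets $Y$ of positive elements of $K\langle a\rangle$, containing every $\ell_k$, for which $E=[K\cup Y]$ has these properties:

1. The family $(v(y))_{y\in Y}$ is $\Lambda$-independent over $v(K^\times)$.
2. $\log Y\subset E$.
3. Every $b>\mathbb R$ in $E$ is tame, or satisfies $\log_jb-\ell_k\in\mathcal O$ for some $j,k$.

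By (1) and (E2), each positive element of $E$ has the form $c\,u\prod y^{q_y}$. Here $c\in K$ is positive, $u\in E$ is a positive unit of $\mathcal O$, and the product is finite. Since $\log$ is $\widetilde{\mathbb R}$-definable on compact subintervals of $(0,\infty)$, property (2) makes $E$ closed under $\log$.

The set $Y=\{\ell_k:k\ge0\}$ qualifies. Indeed, for $b>\mathbb R$ in the corresponding field,
$$\log b\in\log c+\sum q_k\ell_{k+1}+\mathcal O .$$
The infinite terms on the right have distinct valuations. One more logarithm gives (3).

By Zorn's lemma take $Y$ maximal. Suppose that $t\in E$ and $e^t\notin E$. Then $v(e^t)\notin v(E^\times)$. Otherwise $t-\log c$ would be finite for some positive $c\in E$, and $e^t=c\exp(t-\log c)$ would lie in $E$.

Thus $Y\cup\{e^t\}$ satisfies (1) and (2). It satisfies (3) because the logarithm of any positive element of the enlarged field lies in $E+\mathcal O$. This contradicts maximality. Hence $E$ is closed under $\exp$, and $E=K\langle a\rangle$ by (E1).

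(a) If $F(a)$ were wild, (3) would make $\log_kt-\log_jF(t)$ bounded by a real number on a $K$-interval about $a$. Both $\log_kt$ and $-\log_jF(t)$ increase there. So $\ell_k-\log_kc$ would be finite for any $c\in K$ in the interval, and $a$ would be tame.

(b) First, $|w'(a)|<(\log_k)'(a)$ for every $k$. Otherwise the reverse inequality holds on a $K$-interval about $a$ on which $w$ is $C^1$, monotone and bounded by a real number. This again makes $\ell_k-\log_kc$ finite for some $c\in K$.

If (b) fails, the element $\theta=-\log|w'(a)|$ of $E$ therefore satisfies
$$\ell_1+\dots+\ell_k<\theta<\ell_1+\dots+\ell_k+2\ell_{k+1}\qquad\text{for all }k.$$
It follows that $v(\theta-\ell_1-\dots-\ell_k)=v(\ell_{k+1})$ for all $k$.

Now $\theta\in[K\cup Y_0]$ for a finite set $Y_0\subset Y$. Choose $k$ with $\ell_{k+1}\notin Y_0$. By (1) and (E2), the value group of $[K\cup Y_0\cup\{\ell_1,\dots,\ell_k\}]$ does not contain $v(\ell_{k+1})$. This is a contradiction. ∎

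**Moving one more point.** We now prove Proposition 1. Suppose that (a) fails. By saturation there are tuples $x,y,x'$ in $\mathbb U$ such that $x$ is infinitesimal, $|y|\le M|x|$,
$$f(x')\le f(x)\quad\text{for every null function }f,$$
and no $y'$ has the required property. Then $x'\ne0$ and $x'\ne x$, since otherwise $y'=0$ or $y'=y$ would do. In particular $x\ne0$.

For a definable set $C\ni x$, the null function $|u|\mathbf 1_{u\notin C}$ shows that $x'\in C$. Thus $x\mapsto x'$ defines an elementary embedding $\sigma:\mathbb R\langle x\rangle\to\mathbb U$ over $\mathbb R$.

Call $a\in\mathbb U$ *large* if $a\ge1/\psi(|x|)$ for some null function $\psi$ on $\mathbb R$ that is positive on $(0,\infty)$. Large elements remain large when increased, when a finite element is added, and when logarithms are taken. Call an elementary embedding $\sigma:K\to\mathbb U$ *outward* if $\sigma a\ge a$ for every large $a\in K$.

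Our embedding is outward. To see this, suppose $F(x)\ge1/\psi(|x|)$. Use the null function equal to $1/F(u)$ where $u\neq0$ and $F(u)\ge1/\psi(|u|)$, and equal to $0$ elsewhere.

If $\sigma$ extends to an outward embedding of $\mathbb R\langle x,y\rangle$, then $y'=\sigma y$ gives a contradiction. Indeed, since $|y|\le M|x|$, the value at $(x,y)$ of a null function is either $0$ or the reciprocal of a large element.

It therefore suffices to extend an outward embedding from a finitely generated $K\supset\mathbb R\langle x\rangle$ to $K\langle y\rangle$, where $y\notin K$ is now a single element. For a $K$-definable function $F$ or interval $J$, write $F^\sigma$ and $J^\sigma$ for the result of applying $\sigma$ to the parameters.

*Negligible displacements.* Call $\delta$ *negligible* if $N|\delta|\le\sigma c-c$ for all $N\in\mathbb N$ and all large $c\in K$. The negligible elements form a convex subgroup. It contains $\sigma z-z$ for each $z\in K\cap\mathcal O$, because $c\pm Nz$ is large. In particular it contains the positive element $|\sigma x-x|$. Applying Lemma 1 to $\gamma(J)$ therefore gives:

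$(**)$ *If $\gamma:J\to\mathbb U^2$ is $K$-definable on a $K$-interval and bounded by a real number, then for each $a\in J$ there is $a'\in J^\sigma$ with $|\gamma^\sigma(a')-\gamma(a)|$ negligible.*

*Reduction to two inequalities.* By saturation it is enough to solve any finite system
$$y'\in J^\sigma,\qquad F_i^\sigma(y')\ge F_i(y),$$
where $J\ni y$ is a $K$-interval, the $F_i$ are $K$-definable, and the $F_i(y)$ are large. Shrink $J$ so that each $F_i$ is constant or continuous and strictly monotone. The constant ones impose no condition.

Each remaining inequality can be solved by itself, because
$$\sup_{J^\sigma}F_i^\sigma=\sigma\big(\sup_JF_i\big)\ge\sup_JF_i>F_i(y),$$
with the convention $\sigma\infty=\infty$. Its solutions form an initial or a final segment of $J^\sigma$. So it suffices to solve together one inequality with $F_i$ increasing and one with $F_i$ decreasing.

Use one of these two functions as the variable. We then have large elements $a\notin K$ and $b=F(a)$, with $F$ decreasing on a $K$-interval $J\ni a$. We need
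$$a'\in J^\sigma,\qquad a'\ge a,\qquad F^\sigma(a')\ge F(a).$$
We may shrink $J$ further, and the roles of $a$ and $b$ are symmetric.

By Lemma 2(a) we may assume that $b$ is tame. Write $\log_jF=d+w$, where $d\in K$ is large and $w$ is bounded on $J$ by a real number. The inequality for $F$ holds whenever $w^\sigma(a')-w(a)$ is negligible.

*If $a$ is tame,* write $\log_kt=c+u(t)$ in the same way. Apply $(**)$ to $\gamma=(u,w)$. The resulting $a'$ satisfies both inequalities.

*If $a$ is wild,* put $u=1/\log_k$, with $k$ from Lemma 2(b). Shrink $J$ so that $u$ is bounded, $w$ is $C^1$, and $|w'|\le|u'|$ on $J$. Apply $(**)$ to $(u,w)$ to obtain $a''\in J^\sigma$. If $a''\ge a$, take $a'=a''$.

Otherwise $a''<a<\sup J\le\sup J^\sigma$, so $a\in J^\sigma$. Since $u^\sigma=u$, the derivative inequality transferred to $J^\sigma$ gives
$$|w^\sigma(a)-w^\sigma(a'')|\le|u(a)-u(a'')|.$$
The right side is negligible. Hence $w^\sigma(a)-w(a)$ is negligible, and we take $a'=a$. This proves (a).

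For (b), apply (a) with $M=2$ to a gauge on pairs $(p,q)$ containing $|p-q|$ and all $g(q)$ with $g\in G$. Enlarge the resulting gauge $H$ to contain $G$. This proves the estimate for $y\in\Gamma_H^\circ(p)$ and $|q|\le2|p|$. If $|q|>2|p|$, use $0\in\Gamma_G(q)$ and $|y|\le|p|\le|p-q|$. Finally pass to the closure in $y$. ∎

## 3. Contractions

**Example.** Let $X$ consist of the points $(s,x,y)$ with $0\le x\le s\le1$ and $y\in\{0,x^{2+s}\}$. Its slice at $s>0$ is a pair of arcs with order of contact $2+s$, so no two such slices are bi-Lipschitz equivalent.

The obvious contraction multiplies $s$ and $x$ by $\tau$ and stays on the same branch. It multiplies the gap between the branches by $\tau^{2+\tau s}x^{-(1-\tau)s}$. For $s>0$ and $0<\tau<1$ this is unbounded as $x\to0$. A Lipschitz contraction must therefore move $x$ nonlinearly.

**Retractions onto permitted positions.** The necessary corrections are supplied by the next result.

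**Proposition 2.** *For each gauge $G$ on $\mathbb R^n$ there are a gauge $G'$ and a partition of some ball $B_r$ into finitely many definable sets $C$, each carrying a definable Lipschitz map $\rho_C:C\times\mathbb R^n\to\mathbb R^n$, such that*
$$\rho_C(p,y)\in\Gamma_G(p)\ \text{ for all }y,\qquad \rho_C(p,y)=y\ \text{ for }y\in\Gamma_{G'}(p).$$

*Proof.* It suffices to construct $C$, $G'$ and $\rho$ with $C$ containing a given infinitesimal point $p_0\in\mathbb U^n$. By saturation, finitely many such sets cover a ball. We then make them disjoint and take the union of their gauges.

We induct on $n$. Write $\operatorname{med}$ for the median of three numbers. For $n=1$, suppose by symmetry that $p_0\ge0$. All members of $G$ are nondecreasing on some interval $C=[0,r)$. Take
$$\rho(p,y)=\operatorname{med}(0,y,p),\qquad G'=\{|t|,\ |t|\mathbf 1_{t<0}\}.$$

Let $n\ge2$. Write points as $(x,t)$ and put $\pi(x,t)=x$.

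*Suppose that $p_0$ is not generic.* After permuting coordinates, it lies on the graph $C$ of a definable Lipschitz function $\alpha:\mathbb R^{n-1}\to\mathbb R$. Necessarily $\alpha(0)=0$. Put $G_1=G\cup\{|p|\mathbf 1_{p\notin C}\}$.

Proposition 1(a) gives a gauge $H$ with $\Gamma_H(\pi p)\subset\pi\Gamma_{G_1}(p)$ for small $p\in C$. The inductive hypothesis for $H$ at $\pi p_0$ gives $C_0$, $H'$ and $\rho_0$. For small $p\in C\cap\pi^{-1}C_0$, set
$$\rho(p,y)=(x,\alpha(x)),\qquad x=\rho_0(\pi p,\pi y).$$
The conclusions hold with $G'=G_1\cup(H'\circ\pi)$.

*Suppose that $p_0$ is generic.* Consider the unit vectors in the directions of $p_0$ and of the nonzero gradients $\nabla g(p_0)$, $g\in G$. Choose real orthonormal coordinates in which no component of any of these vectors is infinitesimal. By (L), after a permutation of coordinates, $p_0$ lies in an open Lipschitz cell
$$C=\{(x,t):x\in B,\ \alpha(x)<t<\beta(x)\}$$
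with the following properties for some real $M$. On $C$ we have $|t|\le M|x|$. Each $g\in G$ is either constant on $C$, or is $C^1$ there with $0<|\nabla g|\le M|\partial_tg|$. Extend $\alpha$ and $\beta$ to $\overline B$. Then $0\in\overline B$ and $\alpha(0)=\beta(0)=0$.

Suppose $\partial_tg>0$, and let $q\in C$. The function
$$x\longmapsto\sup\big(\{\alpha(x)\}\cup\{t\in(\alpha(x),\beta(x)):g(x,t)\le g(q)\}\big)$$
is definable, and it is continuous on $B$ by strict monotonicity. Where it differs from $\alpha$ and $\beta$, the implicit function theorem bounds its gradient by $M$. Since $B$ is quasiconvex, it is Lipschitz with a constant independent of $q$.

Let $\mu(q,x)$ be the minimum of $\beta(x)$ and these functions. Define $\lambda(q,x)$ symmetrically, from $\alpha$ and the $g$ with $\partial_tg<0$. Both extend to $\overline B$, are $L$-Lipschitz in $x$ for some $L$ independent of $q$, and take values between $\alpha$ and $\beta$. For $G_1=G\cup\{|p|\mathbf 1_{p\notin C}\}$ we have
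$$\Gamma^\circ_{G_1}(q)=\{0\}\cup\{(x,t)\in C:\lambda(q,x)\le t\le\mu(q,x)\}.\tag{$\dagger$}$$

These bounds need not be Lipschitz in $q$. Replace them by
$$\lambda^\sharp(p,x)=\sup_{q\in C}\big(\lambda(q,x)-(L+1)|p-q|\big),$$
$$\mu^\sharp(p,x)=\inf_{q\in C}\big(\mu(q,x)+(L+1)|p-q|\big).$$
The new bounds are definable and Lipschitz on $C\times\overline B$, and $\lambda\le\lambda^\sharp$, $\mu^\sharp\le\mu$.

Let $G_2\supset G_1$ be given by Proposition 1(b). Let $p\in C$ be small and $(x,t)\in\Gamma_{G_2}(p)$. For each $q\in C$, some $(x_1,t_1)\in\Gamma_{G_1}(q)$ lies within $|p-q|$ of $(x,t)$. By $(\dagger)$ it satisfies $\lambda(q,x_1)\le t_1\le\mu(q,x_1)$. Therefore
$$\lambda^\sharp(p,x)\le t\le\mu^\sharp(p,x)\qquad\text{for }(x,t)\in\Gamma_{G_2}(p).\tag{$\ddagger$}$$

Proposition 1(a) gives a gauge $H$ with $\Gamma^\circ_H(\pi p)\subset\pi\Gamma^\circ_{G_2}(p)$ for small $p\in C$. By compactness the same inclusion holds for the closures. Two facts follow for each $x\in\Gamma_H(\pi p)$.

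First, $\lambda^\sharp(p,x)\le\mu^\sharp(p,x)$, by $(\ddagger)$.

Second, the segment $\{x\}\times[\lambda(p,x),\mu(p,x)]$ lies in $\Gamma_G(p)$. For $x=0$ it is just the origin. For other $x\in\Gamma^\circ_H(\pi p)$, the fibre of $\Gamma^\circ_{G_1}(p)$ over $x$ is nonempty, and by $(\dagger)$ the segment is its closure. The general case follows by continuity.

Apply the inductive hypothesis to $H$ at $\pi p_0$, obtaining $C_0$, $H'$ and $\rho_0$. For small $p\in C\cap\pi^{-1}C_0$, set
$$\rho(p,y)=\big(x,\ \operatorname{med}(\lambda^\sharp(p,x),\,y_n,\,\mu^\sharp(p,x))\big),\qquad x=\rho_0(\pi p,\pi y).$$
This map is definable and Lipschitz. The two facts put its values in $\Gamma_G(p)$. By $(\ddagger)$ it fixes $\Gamma_{G'}(p)$ pointwise, where $G'=G_2\cup(H'\circ\pi)$. ∎

**Proof of Theorem 1.** We prove the following for every finite union $Z$ of sheets that contains $0$:

*For every gauge $G$ there are $r>0$ and a definable Lipschitz map $h$ on $(Z\cap B_r)\times[0,1]$ with $h(p,0)=0$, $h(p,1)=p$ and $h(p,s)\in\Gamma_G(p)$.*

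Theorem 1 is the case $Z=\mathbb R^n$ and $G=\{|\cdot|,f_1,\dots,f_m\}$, since these functions are continuous.

We induct lexicographically on the numbers of sheets of dimensions $n,n-1,\dots,0$. If $Z$ is finite the assertion is trivial. Otherwise write $Z=Z_1\cup S$, where $S$ is a sheet of the highest dimension $d$ and $Z_1$ is the union of the others.

Take the sets $C$, the maps $\rho_C$ and the gauge $G'$ of Proposition 2. Let $\varphi:\mathbb R^d\to S$ be the graph parametrization, and put
$$\Sigma=\varphi\Big(\bigcup_C\partial\,\varphi^{-1}(C)\Big).$$
This is a bounded definable set of dimension less than $d$. Let $Y$ be the union of $Z_1$, the origin, and finitely many sheets of dimension less than $d$ covering $\Sigma$.

Below, $c$ denotes constants independent of the points considered. If $p,q\in S$ lie in different sets $C$, the segment joining $\varphi^{-1}p$ to $\varphi^{-1}q$ meets $\varphi^{-1}\Sigma$. Thus both $p$ and $q$ are within $c|p-q|$ of $Y$.

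Let $H$ be the gauge that Proposition 1(b) assigns to $G'$. By induction there is a homotopy $h_Y$ on $(Y\cap B_{2r})\times[0,1]$ for the gauge $G\cup H$. Take $2r$ smaller than the radii in both propositions.

The map $h_Y$, together with the values $0$ on $B_{2r}\times\{0\}$ and $p$ at $(p,1)$ for $p\in B_{2r}$, is Lipschitz. Extend it to a definable Lipschitz map $\tilde h:B_{2r}\times[0,1]\to\mathbb R^n$. For $p\in Z\cap B_r$ define
$$h(p,s)=\begin{cases}h_Y(p,s),&p\in Y,\\ \rho_C(p,\tilde h(p,s)),&p\in(S\cap C)\setminus Y.\end{cases}$$
Then $h(p,s)\in\Gamma_G(p)$. The endpoint conditions hold because $0,p\in\Gamma_{G'}(p)$. The map is uniformly Lipschitz in $s$, and it is Lipschitz in $p$ on $Y$ and on each $(S\cap C)\setminus Y$.

It remains to compare different pieces. Let $p\in(S\cap C)\setminus Y$, and let $z$ be a nearest point of $Y$, so that $|z|\le 2|p|<2r$. Since $h_Y(z,s)\in\Gamma_H(z)$, there is $y\in\Gamma_{G'}(p)$ with $|y-h_Y(z,s)|\le|p-z|$. Hence $|y-\tilde h(p,s)|\le c|p-z|$. As $\rho_C(p,y)=y$, we obtain
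$$|h(p,s)-\tilde h(p,s)|\le c\operatorname{dist}(p,Y).$$
If $p$ and $q$ lie in different pieces, both are within $c|p-q|$ of $Y$. This estimate and the Lipschitz bound for $\tilde h$ give $|h(p,s)-h(q,s)|\le c|p-q|$. ∎

## 4. Domains of filling

A compact definable set need not be a Lipschitz neighborhood retract. It is one up to Lipschitz homotopy, and this is enough for filling cycles.

**Theorem 3** (Lipschitz homotopy type). *Let $X\subset\mathbb R^n$ be compact and definable. There are a compact neighborhood $P$ of $X$ and a Lipschitz map $f:P\to X$ such that $f|_X$ is Lipschitz homotopic in $X$ to the identity. Moreover, $X$ is Lipschitz homotopy equivalent to a finite polyhedron.*

*Proof.* By Theorem 1, each point of $X$ has arbitrarily small relatively open neighborhoods $V$ with a Lipschitz contraction $h_V:V\times[0,1]\to V$.

Put $N=2^{n+1}$ and $\varepsilon_N=1$. Given $\varepsilon_{j+1}$, use compactness to choose $0<\varepsilon_j\le\varepsilon_{j+1}/8$ such that every closed ball in $X$ of radius $3\varepsilon_j$ lies in such a neighborhood of diameter at most $\varepsilon_{j+1}/2$. Let $P$ be the closed $\varepsilon_0$-neighborhood of $X$, and put
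$$W=(P\times\{0\})\cup(X\times[0,1]).$$
Cover $W$ by finitely many closed cubes of a grid so fine that the doubled cubes have diameter at most $\varepsilon_0$. Color the cubes with $N$ colors, so that the open doubles of cubes of one color are disjoint. Let $A_j\subset W$ consist of $X\times\{1\}$ and the points in cubes of the first $j$ colors.

We construct locally Lipschitz maps $F_j$ into $X$, defined on neighborhoods of $A_j$ in $W$, with
$$F_j(x,1)=x,\qquad |F_j(x,s)-x|\le\varepsilon_j.$$
Start with $F_0(x,s)=x$ for $s>1/2$. Given $F_j$, choose a Lipschitz cutoff $\chi:W\to[0,1]$ that equals $1$ near $A_j$ and is supported in the domain of $F_j$.

For each cube $Q$ of color $j+1$, choose $x_Q\in X$ within $\varepsilon_0$ of the projection of $Q\cap W$. The values of $F_j$ on the open double of $Q$ lie within $3\varepsilon_j$ of $x_Q$. So they lie, together with $x_Q$, in one neighborhood $V$ as above. On the part of $W$ in this double, put $F_{j+1}=h_V(F_j,\chi)$, read as the center of the contraction where $\chi=0$. On the interior of $\{\chi=1\}$, put $F_{j+1}=F_j$. These definitions agree on overlaps and satisfy the required bound.

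The map $F_N$ is locally Lipschitz on the compact set $W$, hence Lipschitz. It gives both $f$ and the homotopy.

Now let $g$ be a continuous map from a compact metric space into $X$. Approximate it by a Lipschitz map into $P$, so closely that the straight homotopy stays in $P$, and compose with $f$. This shows that $g$ is homotopic to a Lipschitz map. Applied to homotopies, the same argument shows that homotopic Lipschitz maps into $X$ are Lipschitz homotopic. Both statements also hold for a finite polyhedron. Applying them to a triangulating homeomorphism of $X$ and its inverse proves the last assertion. ∎

**Proof of Theorem 2.** Let $F$ be the homotopy from $f|_X$ to the identity, and put $T=\partial S$. Fix a cubical grid that is fine compared with the distance from $X$ to the complement of $P$. The deformation theorem [7, 4.2.9], applied to $S$, gives
$$T=\partial A+\partial R,\qquad \mathbf M(\partial A)+\mathbf M(R)\le c\,\mathbf M(T).$$
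Here $A$ is a cellular chain in a fixed finite subcomplex contained in $P$, and $R$ is a normal current supported in $P$. Both are integral if $S$ is.

The cellular boundary map of that subcomplex has a linear right inverse on its image, over $\mathbb Z$ as well as over $\mathbb R$. So there is a cellular chain $A'$ with $\partial A'=\partial A$ and $\mathbf M(A')\le c\,\mathbf M(T)$. Put
$$S'=f_\#(A'+R)+F_\#([0,1]\times T).$$
This current is supported in $X$ and has mass at most $C\,\mathbf M(T)$. By the homotopy formula, $\partial S'=f_\#T+(T-f_\#T)=T$.

A Lipschitz homotopy equivalence induces isomorphisms of both current homology and singular homology. The two agree for a finite polyhedron [8], so by Theorem 3 they agree for $X$.

Finally, let $T_i$ be a mass-minimizing sequence in a homology class. By the inequality, $T_i-T_1=\partial S_i$, where the $S_i$ are integral currents in $X$ of uniformly bounded mass. The compactness theorem [8] gives a subsequence converging to an integral current $S_\infty$ in $X$. The cycle $T_1+\partial S_\infty$ lies in the given class and has least mass by lower semicontinuity. ∎

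**Remark.** We do not settle the question for arbitrary o-minimal structures. Apart from o-minimality and the presence of $\exp$, the only properties of the structure used above are the two conclusions of Lemma 2. All three theorems hold in any o-minimal expansion of the real exponential field for which those conclusions are valid.

**Filling in manifolds.** Let $X$ be a compact subset of a real analytic Riemannian manifold, definable near each of its points in an analytic chart. Embed the manifold smoothly in Euclidean space. Local Lipschitz contractions survive bi-Lipschitz changes of coordinates, and the construction of $f$ and $F$ used nothing else. The linear isoperimetric inequality and the existence of least-mass cycles therefore hold in $X$ as well.
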